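\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vir}{\operatorname{Vir}}

\title{Integrable perturbations of $N=1$ superconformal models: Ramond and Neveu-Schwarz fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the primary perturbations of the $N=1$ superconformal algebra that have a local integral of motion of higher spin, for generic (transcendental) central charge. Marginal fields aside, no Ramond field has one, and the three known Neveu-Schwarz families are the only examples. We also give a result in bounded spin for all but finitely many minimal models.
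\end{abstract}

\section{Introduction}

Following Zamolodchikov \cite{Z}, a chiral field $J$ is conserved under the perturbation by a primary field $\Phi$ if the simple pole in their operator product is a total derivative. The perturbation is called {\em integrable} if some conserved $J$ of weight greater than $2$ is not itself a derivative.

For the $N=1$ algebra three families of integrable perturbations are known (cf. \cite{Ma}, \cite{DM}, \cite{MW}). Up to interchanging the two Kac labels, they are
$$G_{-1/2}\,\phi_{1,3},\qquad \phi_{1,3},\qquad \phi_{1,5}.$$
They correspond to the Toda theories of $C^{(2)}(2)$, $A^{(4)}(0,2)$ and $B^{(1)}(0,1)$. Mathieu and Watts \cite{MW} recovered this list by looking for conserved densities that are singular vectors. They found no Ramond example, and they point out that their argument does not prove that none exists. To our knowledge the completeness of the list has remained open in both sectors. The difficulty is that densities of every weight have to be excluded.

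We prove (see Theorems \ref{ramond} and \ref{ns}, and Corollary \ref{main}) that the list is complete for transcendental $c$, apart from fields of weight one. In the Neveu-Schwarz sector the proof covers many more values, including every $c\notin(-\infty,\frac32]$.

The main step concerns the Ramond screening operator $\oint\sigma e^{\beta\varphi}$. We show that for generic $\beta$ it commutes only with integrals of polynomials in one Virasoro field (Theorem \ref{kernel}). For this we let $\beta\to\infty$, where the question becomes one about residues of differential polynomials. In the Neveu-Schwarz sector we use the duality of screening operators. In \cite{FF} and \cite{MW} this duality relates known integrable perturbations to each other. Here it serves as an obstruction. The classical bosonic counterpart of our classification is due to Zhiber and Shabat \cite{ZS}.

We do not classify the exceptional central charges. They do occur: the Ramond field of weight $\frac{7}{16}$ at $c=\frac7{10}$ is integrable \cite{Z}. In each weight there are only finitely many of them (Corollary \ref{bounded}).

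\section{$N=1$ superconformal algebras and local integrals of motion}

\subsection{Primary fields}

We put $\mathbb{N}=\{0,1,2,\dots\}$. The Neveu-Schwarz and Ramond algebras are spanned by the Virasoro generators and odd elements $G_k$, with $k\in\mathbb{Z}+\frac12$ and $k\in\mathbb{Z}$ respectively, subject to
$$[L_m,G_k]=\left(\tfrac m2-k\right)G_{m+k},\qquad [G_k,G_l]=2L_{k+l}+\tfrac c3\left(k^2-\tfrac14\right)\delta_{k+l,0}.$$
Let $V=V(c)$ be the universal vertex operator superalgebra generated by $T=L_{-2}{\bf 1}$ and $G=G_{-3/2}{\bf 1}$, with translation operator $\partial$. Ramond modules are its parity-twisted modules. We write
$$c=\frac{15}2-3t-\frac3t,\qquad h_{r,s}=\frac{r^2-1}{8t}+\frac{(s^2-1)t}{8}+\frac{1-rs}4+\frac{1-(-1)^{r+s}}{32}.$$
Here $r,s\geq1$, and $r-s$ is even in the Neveu-Schwarz sector and odd in the Ramond sector. We call $h$ {\em degenerate} if it equals some $h_{r,s}$ of the given sector. We denote by $L(c,h)$ the irreducible $\mathbb{Z}/2\mathbb{Z}$--graded module of lowest weight $h$.

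\begin{proposition}[cf. \cite{IK1}]\label{kac}
If $h$ is not degenerate, then $L(c,h)$ is freely generated from its lowest weight space by the negative modes.
\end{proposition}

A {\em primary field} is a vector $\Phi$ of one of the following kinds:
\begin{itemize}
\item the lowest weight vector $v$ of a Neveu-Schwarz module $L(c,h)$, $h\neq0$;
\item the vector $w=G_{-1/2}v$ in the same module;
\item a lowest weight vector, of definite parity, of a Ramond module $L(c,h)$.
\end{itemize}
Its weight is denoted by $\Delta$.

\begin{definition}
{\em Let $\Phi$ be a vector in a module $W$ for a vertex superalgebra $U$. An element $J\in U$, even if $W$ is twisted, is {\em conserved} for $\Phi$ if
$$J_{(0)}\Phi\in L_{-1}W,\qquad\text{where } J_{(0)}=\Res_zY(J,z).$$
It is a {\em higher integral} if, in addition, it is homogeneous of weight greater than $2$ and $J\notin\partial U$.}
\end{definition}

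Elements of $\partial U$ are always conserved. If $\Delta=1$, the whole Virasoro subalgebra is conserved (see Section \ref{screen}), so we exclude this case.

\subsection{Symbols}

Filter $V$ by the number of factors in a PBW monomial. The associated graded algebra is
$$\cP=\C[T,T',\dots]\otimes\Lambda[G,G',\dots].$$
The {\em symbol} of an element $J$ of degree $p$ is denoted by $J_p\in\cP$. We call $J$ {\em reduced} if $J_p\notin\partial\cP$. If $J\notin\partial V$, a representative of least degree in $J+\partial V$ is reduced.

We use right variational derivatives, and the following standard facts about free differential superalgebras (cf. \cite{O}).
\begin{itemize}
\item The kernel of $\partial$ is $\C$.
\item A polynomial without constant term is a total derivative if and only if all its variational derivatives vanish. If it is homogeneous of positive degree in one generator and its derivatives, that generator alone suffices.
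\item If $\xi=\delta P/\delta T$ with $P\in\C[T,T',\dots]$, then $\sum_j(\partial\xi/\partial T^{(j)})\,\partial^j$ is self-adjoint.
\end{itemize}

\section{Non-degenerate fields}

\begin{lemma}\label{verma}
Let $M$ be any Neveu-Schwarz Verma module with lowest weight vector $v$, and let $\Phi$ be $v$ or $w=G_{-1/2}v$. If $\Delta\neq1$, then $\Phi$ has no higher integral.
\end{lemma}
\pf Put $E=\C[L_{-1}]v\oplus\C[L_{-1}]w$. Call $L_n$ $(n\leq-2)$ and $G_k$ $(k\leq-\frac32)$ creation modes. Let $M^p$ be spanned by products of at most $p$ creation modes applied to $E$. The remaining modes preserve this filtration, and $\operatorname{gr}M=\cP\otimes E$. On $\operatorname{gr}M$ the operator $L_{-1}$ acts by $\partial\otimes1+1\otimes L_{-1}$, which is injective. Hence, if an element of $M^p$ lies in $L_{-1}M$, its class in $\operatorname{gr}^pM$ lies in the image of $L_{-1}$.

Suppose that $J$ is a reduced higher integral of degree $p$. Put $\xi=\delta J_p/\delta T$ and $\eta=\delta J_p/\delta G$. Expand $Y(J,z)\Phi$ in normal order. Terms made only of creation modes have no residue, and terms with two or more other modes lie in $M^{p-2}$. After integration by parts, the class of $J_{(0)}\Phi$ in $\operatorname{gr}^{p-1}M$ is
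\begin{equation}\label{master}
\sum_{j\geq0}\frac1{j!}\left(\xi^{(j)}\otimes L_{j-1}\Phi+\eta^{(j)}\otimes G_{j-1/2}\Phi\right).
\end{equation}
The cokernel of $L_{-1}$ is $\cP\otimes v\oplus\cP\otimes w$. There (\ref{master}) becomes
$$(h-1)\xi'\otimes v+\eta\otimes w\quad(\Phi=v),$$
$$(2h-1)\eta'\otimes v+(h-\tfrac12)\xi'\otimes w\quad(\Phi=w).$$
Both $\xi$ and $\eta$ have positive weight, so they vanish. This contradicts the choice of $J$.
\epf

Let $F$ be the vertex superalgebra of one free fermion, $\psi(z)\psi(y)\sim(z-y)^{-1}$.

\begin{lemma}\label{vermaF}
Let $\Vir$ be a universal Virasoro vertex algebra, and let $M$ be a Verma module for it with lowest weight vector $v$ of weight $h\neq\frac12$. Then $\psi\otimes v\in F\otimes M$ has no higher integral in $F\otimes\Vir$.
\end{lemma}
\pf Give $\psi^{(j)}$ degree $1$, $T^{(j)}$ degree $2$ and $\C[L_{-1}]v$ degree $0$, and argue as above. Let $P$ be the symbol of a reduced higher integral, and put $\xi=\delta P/\delta T$. The leading part of $J_{(0)}(\psi\otimes v)$ is
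$$\frac{\delta P}{\delta\psi}\otimes v+\xi\psi\otimes L_{-1}v+h\,\xi'\psi\otimes v.$$
Therefore $\delta P/\delta\psi=\xi\psi'+(1-h)\xi'\psi$. Split $P=\sum P_n$ and $\xi=\sum\xi_n$ by degree in $\psi$. Then
\begin{equation}\label{rec}
\frac{\delta P_1}{\delta\psi}=0,\qquad\frac{\delta P_{n+2}}{\delta\psi}=\xi_n\psi'+(1-h)\xi_n'\psi.
\end{equation}
The variational derivative of a quadratic form in $\psi$ is a skew-adjoint operator applied to $\psi$. For $n=0$ this gives $(1-2h)\xi_0'=0$, so $\xi_0=0$. Thus $P_0$ and $P_1$ are total derivatives. By (\ref{rec}) and induction so is every $P_n$, a contradiction.
\epf

\begin{lemma}\label{vermaR}
A Ramond primary field of non-degenerate weight $h\neq1$ has no higher integral.
\end{lemma}
\pf Let $W=L(c,h)$, with lowest weight space $W_0$. Filter $W/L_{-1}W$ by the number of modes applied to $W_0$. By Proposition \ref{kac} the associated graded space is
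$$\C[L_{-2},L_{-3},\dots]\otimes\Lambda[G_{-1},G_{-2},\dots]\otimes W_0.$$
A product of $p$ modes that contains $L_{-1}$ or a non-negative mode has degree less than $p$. For $J$ of degree $p$, the twisted field $Y(J,z)$ differs from the normally ordered product by terms with fewer factors. Hence the class of $J_{(0)}\Phi$ in degree $p$ is
\begin{equation}\label{resR}
\Res_zJ_p\left(T(z),z^{-1/2}\chi(z)\right)\otimes\Phi,
\end{equation}
where $T(z)=\sum_{n\geq0}L_{-n-2}z^n$ and $\chi(z)=\sum_{n\geq0}G_{-n-1}z^n$.

Let $J$ be a reduced higher integral, and let $P$ be the part of $J_p$ of some positive (even) degree in $G$. The expression $P(T,z^{-1/2}\chi)$ is a sum of terms $z^{-j}b_j$, where $j\geq1$ and $b_j$ is a differential polynomial in $T$ and $\chi$. Integration by parts reduces it to a single term $z^{-1}b$. The residue is the value of $b$ at $z=0$, so $b=0$. Thus $P(T,z^{-1/2}\chi)$ is a total derivative. Applying $\delta/\delta\chi$ gives $\delta P/\delta G=0$, so $P\in\partial\cP$.

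After subtracting a derivative we can therefore write $J=J^1+J^2$. Here $J^1$ is a reduced element of degree $p$ of the Virasoro subalgebra, and $J^2$ has degree less than $p$. The computation (\ref{master}), made for the Virasoro algebra, shows that $J^1_{(0)}\Phi$ has class $(h-1)\xi'\otimes\Phi$ in degree $p-1$, where $\xi=\delta J^1_p/\delta T$. By (\ref{resR}), every term contributed by $J^2$ in this degree contains some $G_{-n}$. Hence $\xi'=0$, and so $\xi=0$, a contradiction.
\epf

\section{Fock modules and screening operators}

\subsection{Free fields}

Let $H$ be the Heisenberg vertex algebra generated by $u$, with $u(z)u(y)\sim(z-y)^{-2}$. Let $H_\beta$ be its Fock module with lowest weight vector $e^\beta$ and $u_0=\beta$. Put
$$\F=F\otimes H,\qquad\F_\beta=F\otimes H_\beta,\qquad R_\beta=F^{\rm tw}\otimes H_\beta.$$
Here $F^{\rm tw}$ is freely generated from an even vector $\sigma$ by $\psi_0,\psi_{-1},\dots$, with $\psi_0^2=\frac12$. For $\rho\in\C$ the fields
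\begin{equation}\label{free}
T_\rho=\tfrac12u^2+\rho u'+\tfrac12\psi'\psi,\qquad G_\rho=u\psi+2\rho\psi'
\end{equation}
define a homomorphism $V(\frac32-12\rho^2)\to\F$. The vector $e^\beta$ has weight $\frac12\beta^2-\rho\beta$, and $G_{-1/2}e^\beta=\beta\psi e^\beta$. The weight of $\sigma e^\beta$ is larger by $\frac1{16}$. The operator $L_{-1}$ does not depend on $\rho$.

Fix $a$ with $a^2=t$, and put $a^\vee=-1/a$ and $\rho=\frac12(a+a^\vee)$. Then (\ref{free}) has central charge $c$, and the weight $h_{r,s}$ is attained at
$$\beta_{r,s}=\tfrac12(1-s)a+\tfrac12(1-r)a^\vee.$$
Let
$$\cT(x,y)=\{-\tfrac12(mx+ny):m,n\in\mathbb{N}\}.$$
Let $\cT^0(x,y)$ and $\cT^1(x,y)$ be the subsets obtained with $m-n$ even and odd, respectively. The following is a consequence of the determinant formulas for the maps from Verma modules to Fock modules.

\begin{proposition}[\cite{TK}, \cite{FFu}, \cite{IK2}]\label{fock}\
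\begin{itemize}
\item[(a)] $\F_\beta$ is the Verma module generated by $e^\beta$ if and only if $\beta\notin\cT^0(a,a^\vee)$.
\item[(b)] For $\beta\neq\rho$, $R_\beta$ is the Verma module generated by $\sigma e^\beta$ if and only if $\beta\notin\cT^1(a,a^\vee)$.
\item[(c)] For the Virasoro field $\frac12u^2+(\frac b2-\frac1b)u'$, $H_\beta$ is the Verma module generated by $e^\beta$ if and only if $\beta\notin\cT(b,-2/b)$.
\end{itemize}
\end{proposition}

The contragredient of the Fock module with momentum $\beta$ has momentum $2\rho-\beta$. Suppose that $t\notin\Q_{>0}$. Then $2\rho-\beta_{r,s}\notin\cT(a,a^\vee)$ and $\beta_{r,s}\neq\rho$, so the Fock module with momentum $\beta_{r,s}$ is a contragredient Verma module. Hence
\begin{equation}\label{embed}
L(c,h_{r,s})\subset\F_{\beta_{r,s}}\ \ (r-s\text{ even}),\qquad L(c,h_{r,s})\subset R_{\beta_{r,s}}\ \ (r-s\text{ odd}).
\end{equation}

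We identify $\F$ with
$$\cQ=\C[u,u',\dots]\otimes\Lambda[\psi,\psi',\dots],$$
graded by polynomial degree. By Wick's theorem the normally ordered product agrees with the product of $\cQ$ up to terms whose degree is lower by at least $2$. For $P\in\cP$, let $P^\flat\in\cQ$ be the result of substituting $T=\frac12(u^2+\psi'\psi)$ and $G=u\psi$. An element $J\in V$ of degree $p$ has an image in $\F$ whose top part, of degree $2p$, is $J_p^\flat$.

\begin{lemma}\label{inj}
The map $P\mapsto P^\flat$ is injective, and $P^\flat\in\partial\cQ$ implies $P\in\partial\cP$. Consequently, for every $\rho$, both $V\to\F$ and $V/\partial V\to\F/\partial\F$ are injective. The same holds for the Virasoro subalgebra.
\end{lemma}
\pf The derivatives of $\frac12u^2$ and $u\psi$ are algebraically independent. Looking at the lowest degree in $\psi$ gives injectivity. With $\xi=\delta P/\delta T$ and $\eta=\delta P/\delta G$ we have
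$$\frac{\delta P^\flat}{\delta u}=\xi^\flat u+\eta^\flat\psi,\qquad\frac{\delta P^\flat}{\delta\psi}=\xi^\flat\psi'+\tfrac12(\xi^\flat)'\psi+\eta^\flat u.$$
If both vanish, then each of $\xi^\flat$, $\eta^\flat$ has higher order in $\psi$ than the other, unless $\xi=\eta=0$. The last assertions follow by taking symbols of reduced representatives.
\epf

\subsection{Screening operators}\label{screen}

For a vector $\Phi$ in a module, let $\mathcal{Y}$ be the intertwining operator obtained by skew-symmetry, and put $S_\Phi=\Res_z\mathcal{Y}(\Phi,z)$. In the twisted case we restrict to the even subalgebra. Up to sign,
$$S_\Phi J=\Res_ze^{zL_{-1}}Y(J,-z)\Phi.$$
Thus $S_\Phi{\bf 1}=0$, $S_\Phi\partial=L_{-1}S_\Phi$, and $J$ is conserved if and only if $S_\Phi J$ is in the image of $L_{-1}$.

We need two consequences of the commutator formulas for intertwining operators (cf. \cite{M}, Section 4.1). If $\Phi$ is a Virasoro primary of weight one, $S_\Phi$ commutes with the Virasoro algebra. If $\Phi=G_{-1/2}v$, with $v$ a lowest weight vector of weight $\frac12$, then $S_\Phi$ supercommutes with the Neveu-Schwarz algebra. In each case $S_\Phi$ kills the corresponding vertex subalgebra. In particular, $V\subset\F$ is conserved for $\psi e^a$ and $\psi e^{a^\vee}$.

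For $b\neq0$ we consider two types of data.
\begin{itemize}
\item {\em Upper type.} Here $\Phi_b=\psi e^b$, $b^\vee=-1/b$, $\kappa=\frac12(b+b^\vee)$, and $K$ is generated by $T_\kappa$ and $G_\kappa$.
\item {\em Lower type.} Here $\Phi_b=e^b$, $b^\vee=-2/b$, $\kappa=\frac12(b+b^\vee)$, and $K$ is generated by $\psi$ and $\frac12u^2+\kappa u'$.
\end{itemize}
In both types $\kappa$ and $K$ are unchanged when $b$ is replaced by $b^\vee$. The $T_\rho$--weight of $\Phi_b$ is one if and only if $\kappa=\rho$. The next lemma is known (cf. \cite{FF} and \cite{MW}, Section 6).

\begin{lemma}\label{dual}
Suppose that $b^2\notin\Q_{\geq0}$. If $J\in\F$ is conserved for $\Phi_b$, then $J\in K+\partial\F$. In particular, $J$ is conserved for $\Phi_{b^\vee}$.
\end{lemma}
\pf The hypothesis gives $b\notin\cT(b,b^\vee)$. By Proposition \ref{fock}, $e^b$ generates $\F_b$ over $K$. The $K$--homomorphism $S=S_{\Phi_b}$ sends $\psi$ (upper type) or $u$ (lower type) to a non-zero multiple of $e^b$, so it is onto. Its kernel therefore has character $(1-q^{1/2})\operatorname{ch}\F$ or $(1-q)\operatorname{ch}\F$, respectively. This is the character of $K$, so $\ker S=K$. If $SJ=L_{-1}SX$, then $J-\partial X\in K$.
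\epf

\section{The Ramond screening operator}

\subsection{Residues of differential polynomials}

Let $\mathcal{R}=\C[U_0,U_1,\dots]\otimes\Lambda[\Psi_0,\Psi_1,\dots]$, and put
$$U(z)=\frac1z+\sum_{n\geq0}U_nz^n,\qquad\Psi(z)=\sum_{n\geq0}\Psi_nz^{n-1/2}.$$
For even $P\in\cQ$ define
$$\operatorname{res}P=\Res_zP(U(z),\Psi(z))\in\mathcal{R}.$$
It vanishes on total derivatives.

\begin{lemma}\label{residue}
Let $P\in\cQ$ have degree $2k$ in $\psi$, and suppose that $\operatorname{res}P$ vanishes at $U_0=0$. If $k\geq1$, then $P\in\partial\cQ$. If $k=0$, then $P$ is congruent modulo $\partial\cQ$ to a differential polynomial in $\theta=u^2+u'$.
\end{lemma}
\pf Put $\chi_j=(\partial+\frac u2)^j\psi$ and $\mathcal{B}=\C[\theta,\theta',\dots]\otimes\Lambda[\chi_0,\chi_1,\dots]$. A triangular change of generators gives $\cQ=\C[u]\otimes\mathcal{B}$. Let $D$ be the derivation of $\mathcal{B}$ with $D\theta^{(j)}=\theta^{(j+1)}$ and $D\chi_j=\chi_{j+1}$. For $b\in\mathcal{B}$ of degree $2k$ in the $\chi_j$,
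$$\partial(u^db)=-(d+k)u^{d+1}b+u^dDb+d\,u^{d-1}\theta b.$$
So, modulo $\partial\cQ$, we may assume that $P=b$ if $k\geq1$, and that $P=b_0+ub_1$ if $k=0$, where $b,b_0,b_1\in\mathcal{B}$.

Take an even power series $\theta(z)$ and an odd power series $\chi(z)$, both with indeterminate coefficients. Let $y=z+O(z^3)$ solve $y''=\theta(z)y$, and specialize
$$U=y'/y,\qquad\Psi=y^{-1/2}\chi.$$
Then $U_0=0$, the element $\theta$ becomes $\theta(z)$, and $\chi_j$ becomes $y^{-1/2}\chi^{(j)}$.

If $k=0$, the residue is the value of $b_1$ at $z=0$. Hence $b_1=0$.

If $k\geq1$, write $(z/y)^k=1+\sum_{j\geq1}c_jz^j$. Each $c_j$ is a polynomial without constant term in the Taylor coefficients of $\theta(z)$. The vanishing of $\Res_zy^{-k}b(\theta,\chi)$ is the following identity in $\mathcal{B}$:
$$\frac{D^{k-1}b}{(k-1)!}+\sum_{j=1}^{k-1}c_j\frac{D^{k-1-j}b}{(k-1-j)!}=0.$$
If $b\neq0$, its part of lowest degree in the $\theta^{(j)}$ is killed by $D^{k-1}$. This is impossible, because that part has positive degree in the $\chi_j$.
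\epf

\begin{lemma}\label{classical}
Put $N=U_0+\frac12\Psi_1\Psi_0$ and $\tau=\frac12(u^2+u'+\psi'\psi)$. If $P\in\cQ$ is even, of homogeneous weight, and $\operatorname{res}P\in N\mathcal{R}$, then $P\in\C[\tau,\tau',\dots]+\partial\cQ$.
\end{lemma}
\pf The series $\tau(U,\Psi)-N/z$ has no pole. So every differential polynomial in $\tau$ has residue in $N\mathcal{R}$.

Let $P_{2k}$ be the part of $P$ of lowest degree in $\psi$. Comparing lowest degrees in $\operatorname{res}P=NX$ shows that $U_0$ divides $\operatorname{res}P_{2k}$. By Lemma \ref{residue} we can remove $P_{2k}$ by subtracting a derivative and, if $k=0$, a differential polynomial in $\tau$. The difference satisfies the same hypothesis and has higher order in $\psi$. In a fixed weight this process stops.
\epf

\subsection{The kernel for generic momentum}

Put $B=\frac\beta2-\frac{15}{16\beta}$, so that $\sigma e^\beta$ has weight one for $T_B$. Let $\Vir_B\subset\F$ be generated by $T_B$.

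\begin{theorem}\label{kernel}
Let $\beta$ be transcendental. An even element of $\F$ is conserved for $\sigma e^\beta\in R_\beta$ if and only if it lies in $\Vir_B+\partial\F$.
\end{theorem}
\pf By Section \ref{screen} the even elements of $\Vir_B+\partial\F$ are conserved. Fix an integer weight $n\geq1$. By Lemma \ref{inj}, these elements form in weight $n$ a space of dimension
$$d_n=\dim(\partial\cQ)_n+\dim\left(\C[T,T',\dots]/\partial\C[T,T',\dots]\right)_n.$$
It remains to bound the dimension of the space of conserved elements by $d_n$.

Put $\varepsilon=1/\beta$. Realize $F^{\rm tw}$ as the exterior algebra on $x_0,x_1,\dots$, with $\psi_{-j}=x_j$ for $j>0$ and $\psi_0=x_0+\frac12\partial/\partial x_0$. Identify $R_\beta$ with $\mathcal{R}$ by
$$U_j=\varepsilon u_{-j-1},\qquad\Psi_j=\varepsilon x_j.$$
For $P\in\cQ$, put $P^\varepsilon=P(\varepsilon u,\varepsilon\psi)\in\F$.

By Wick's theorem, $Y(P^\varepsilon,z)\sigma e^\beta$ is $P(U(z),\Psi(z))$ plus terms with contractions of pairs of fermions. Each contraction carries a factor $\varepsilon^2$. Moreover, $L_{-1}$ is $\beta u_{-1}+\frac12x_1x_0$ plus an operator that preserves polynomial degree and does not involve $\beta$. Hence the linear map
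$$A_\varepsilon(P,X)=P^\varepsilon_{(0)}\,\sigma e^\beta-\varepsilon^2L_{-1}X$$
has a matrix with entries in $\Q[\varepsilon^2]$, and
$$A_0(P,X)=\operatorname{res}P-NX.$$
Here $P$ ranges over the even elements of weight $n$, and $X$ over the even vectors of level $n-2$, so the matrix is finite.

Since $\varepsilon$ is transcendental, $\dim\ker A_\varepsilon\leq\dim\ker A_0$. Since $N$ is not a zero divisor, an element of $\ker A_0$ is determined by $P$. Lemma \ref{classical} now gives $\dim\ker A_0\leq d_n$. Every conserved element of weight $n$ is $P^\varepsilon$ for some $(P,X)\in\ker A_\varepsilon$.
\epf

\section{Classification of integrable perturbations}

\subsection{Ramond fields}

\begin{theorem}\label{ramond}
Let $c$ be transcendental. A Ramond primary field of weight $\Delta\neq1$ has no higher integral.
\end{theorem}
\pf By Lemma \ref{vermaR} we may assume that $\Delta=h_{r,s}$. Put $\beta=\beta_{r,s}$. Since $(r,s)\neq(1,1)$ and $a$ is transcendental, so is $\beta$. By (\ref{embed}), $\Phi$ is a multiple of $\sigma e^\beta$ or of $\psi_0\sigma e^\beta$. These two vectors are exchanged, up to scalars, by an odd automorphism of $R_\beta$, namely right multiplication by $\psi_0$. So we may take $\Phi=\sigma e^\beta$. The condition $\Delta\neq1$ means that $B\neq\rho$.

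Let $J\in V$ be a reduced higher integral of degree $p$. By Theorem \ref{kernel},
$$J\equiv I\pmod{\partial\F}$$
for some $I\in\Vir_B$, which we take to be reduced as a polynomial in $T_B$. Compare top degrees in $\cQ$. By Lemma \ref{inj}, $I$ also has degree $p$, and $J_p-I_p\in\partial\cP$. After changing $J$ by a derivative we have $J_p=I_p=P$, where $P\in\C[T,T',\dots]$.

Now compare degree $2p-1$. Contractions and lower PBW terms contribute only in degree at most $2p-2$. So this degree comes from the terms $\rho u'$ and $Bu'$ in (\ref{free}). With $\xi=\delta P/\delta T$ we obtain
$$(\rho-B)\,\xi^\flat u'\in\partial\cQ.$$
Let $\xi_j$ be $\partial\xi/\partial T^{(j)}$ evaluated at $T=\frac12u^2$. Modulo derivatives, the part of $\xi^\flat u'$ that is quadratic in $\psi$ is $\frac12f\psi'\psi$, where
$$f=\sum_j(-\partial)^j(\xi_ju')=\sum_j\xi_j\,u^{(j+1)}.$$
The second equality is self-adjointness. The variational derivative of $\frac12f\psi'\psi$ with respect to $\psi$ is $f\psi'+\frac12f'\psi$. Hence $f=0$.

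But $\xi$ is non-zero and has positive weight. Let $T^{(m)}$ be the highest derivative occurring in it. Then $u^{(m+1)}$ occurs in $f$ only through the term $\xi_mu^{(m+1)}$, and $\xi_m\neq0$. This is a contradiction.
\epf

\subsection{Neveu-Schwarz fields}

\begin{theorem}\label{ns}
Suppose that $t$ is not a positive real number of degree at most $2$ over $\Q$. Let $\Phi\in L(c,h)$ be a Neveu-Schwarz primary field of weight $\Delta\neq1$ that has a higher integral. Then one of the following holds:
\begin{itemize}
\item[(a)] $\Phi=G_{-1/2}v$ and $h\in\{h_{1,3},h_{3,1}\}$;
\item[(b)] $\Phi=v$ and $h\in\{h_{1,3},h_{3,1},h_{1,5},h_{5,1}\}$.
\end{itemize}
\end{theorem}
\pf Let $J$ be a higher integral. By Lemma \ref{verma}, $h=h_{r,s}$. Put $\beta=\beta_{r,s}$; it is non-zero because $h\neq0$. By (\ref{embed}), $\Phi$ is a multiple of $\Phi_\beta$, of upper or lower type. We have $\kappa\neq\rho$, because $\Delta\neq1$.

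With $m=s-1$ and $n=r-1$,
$$4\beta^2=m^2t+n^2t^{-1}-2mn.$$
If this were a positive rational number, $t$ would be a positive root of a rational polynomial of degree at most $2$. So Lemma \ref{dual} applies. It shows that $J$ is conserved for $\Phi_{\beta^\vee}$, whose weight is again different from $1$. By Lemma \ref{verma}, $\F_{\beta^\vee}$ is not the Verma module generated by $e^{\beta^\vee}$. Thus
\begin{equation}\label{one}
\beta,\ \beta^\vee\in\cT^0(a,a^\vee).
\end{equation}

Next we exchange the roles of $V$ and $K$. By Lemma \ref{dual}, $J$ is congruent modulo $\partial\F$ to an element of $K$. This element is not in $\partial K$, by Lemma \ref{inj}. It is therefore a higher integral in $K$ for $\psi e^a$ and for $\psi e^{a^\vee}$. Since $\kappa\neq\rho$, the $T_\kappa$--weights of $e^a$ and $e^{a^\vee}$ differ from $\frac12$. Apply Lemma \ref{verma} (upper type) or Lemma \ref{vermaF} (lower type), together with Proposition \ref{fock}. We get
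\begin{equation}\label{two}
a,\ a^\vee\in\cT^0(\beta,\beta^\vee)\ \ \text{(upper)},\qquad a,\ a^\vee\in\cT(\beta,\beta^\vee)\ \ \text{(lower)}.
\end{equation}

We claim that $\beta\in\{-a,-a^\vee\}$ in the upper type, and $\beta\in\{-a,-a^\vee,-2a,-2a^\vee\}$ in the lower type. These are the momenta of the fields in (a) and (b). Each set is stable under the duality of its type, so it is enough to show that it contains $\beta$ or $\beta^\vee$.

{\em Case 1: $t$ is irrational.} By (\ref{one}) and (\ref{two}) there are $2\times2$ matrices $A_1,A_2$ over $\mathbb{N}$ with
$$\binom{\beta}{\beta^\vee}=-\frac12A_1\binom{a}{a^\vee},\qquad\binom{a}{a^\vee}=-\frac12A_2\binom{\beta}{\beta^\vee}.$$
As $a$ and $a^\vee$ are independent over $\Q$, we have $A_2A_1=4$. A non-negative matrix with a non-negative inverse is monomial. After possibly exchanging $\beta$ and $\beta^\vee$, we thus have $\beta=-\frac m2a$ and $\beta^\vee=-\frac n2a^\vee$. By (\ref{one}), $m$ and $n$ are even. The value of $\beta\beta^\vee$ gives $mn=4$ in the upper type and $mn=8$ in the lower type. So $m=2$ in the first case, and $m\in\{2,4\}$ in the second.

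{\em Case 2: $t$ is a negative rational number.} Then $a$, $a^\vee$, $-\beta$ and $-\beta^\vee$ lie on one ray of the imaginary axis. Let $\mu=\min(|a|,|a^\vee|)$. By (\ref{one}), $|\beta|,|\beta^\vee|\geq\mu$. By (\ref{two}), $2\mu=k|\beta|+l|\beta^\vee|$ with $k,l\in\mathbb{N}$, so $k+l$ is $1$ or $2$. If $k+l=2$, one of $|\beta|,|\beta^\vee|$ equals $\mu$. The value $k+l=1$ occurs only in the lower type, and then one of them equals $2\mu$.
\epf

The converse is known (cf. \cite{Ma}, \cite{DM}, \cite{MW}). We include a short verification.

\begin{proposition}\label{exist}
If $t$ is irrational, each field in (a) and (b) has a higher integral of weight $4$.
\end{proposition}
\pf By the symmetry $t\leftrightarrow t^{-1}$ it suffices to treat $h_{1,3}$ and $h_{5,1}$. Put $P_1=L_{-2}^2{\bf 1}$ and $P_2=G_{-5/2}G_{-3/2}{\bf 1}$. They are independent modulo $\partial V$, and
$$(P_1)_{(0)}=2\sum_{n\geq-1}L_{-3-n}L_n,\qquad(P_2)_{(0)}=\sum_{k\geq-1/2}(2k+3)G_{-3-k}G_k.$$
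For $h=h_{1,3}=t-\frac12$, the vector $\nu=(L_{-1}G_{-1/2}-tG_{-3/2})v$ is singular, so it vanishes in $L(c,h)$. Modulo the image of $L_{-1}$ we have
\begin{align*}
G_{-3/2}\nu&\equiv-(tL_{-3}v+G_{-5/2}w),\\
(G_{-3/2}G_{-1/2}-2L_{-2})\nu&\equiv(t+2)(L_{-3}w+G_{-7/2}v),\\
\left(tP_1+(t-\tfrac32)P_2\right)_{(0)}v&\equiv(2t-3)(tL_{-3}v+G_{-5/2}w),\\
(4P_1+P_2)_{(0)}w&\equiv8(t-1)(L_{-3}w+G_{-7/2}v).
\end{align*}
So $4P_1+P_2$ is conserved for $w$, and $J=tP_1+(t-\frac32)P_2$ is conserved for $v=e^{-a}$.

By Lemma \ref{dual}, $J_{(0)}e^{2/a}=L_{-1}X$ for some $X\in\F_{2/a}$, and $2/a=\beta_{5,1}$. The image of $X$ in $\F_{2/a}/L(c,h_{5,1})$ is killed by $L_{-1}$, so it generates a finite-dimensional $\mathfrak{sl}_2$--module. Its weight $h_{5,1}+2=3t^{-1}+1$ is irrational. Hence this image is zero, and $X\in L(c,h_{5,1})$.
\epf

Theorems \ref{ramond} and \ref{ns} and Proposition \ref{exist} combine as follows.

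\begin{corollary}\label{main}
Let $c$ be transcendental, and let $\Phi$ be a Neveu-Schwarz or Ramond primary field of weight different from $1$. Then $\Phi$ has a higher integral if and only if it is one of the six fields in Theorem \ref{ns}. In that case it has one of weight $4$.
\end{corollary}

\subsection{Minimal models}

\begin{corollary}\label{bounded}
For every $n$ there is a finite set $\Sigma_n$ of algebraic numbers with the following property. If $c\notin\Sigma_n$, every primary field of weight $\Delta\neq1$ with a higher integral of weight at most $n$ is one of the fields in Theorem \ref{ns}. In particular, this holds for all but finitely many $N=1$ minimal models.
\end{corollary}
\pf Fix the kind of $\Phi$ and the weight of $J$. The module $L(c,h)$ is the quotient of a Verma module by the radical of the contravariant form, whose entries lie in $\Q[c,h]$. So the pairs $(c,h)$ that admit a higher integral of this weight form a constructible set defined over $\Q$.

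Remove the pairs with $\Delta=1$, the Neveu-Schwarz pairs with $h=0$, and the pairs listed in Theorem \ref{ns}. These conditions are also defined over $\Q$, because the list is symmetric under $t\leftrightarrow t^{-1}$. By Chevalley's theorem, the projection of the remainder to the $c$--line is constructible over $\Q$. By Corollary \ref{main} it contains no transcendental number, so it is finite.

Finally, a higher integral in the simple quotient of $V$ lifts to a higher integral in $V$.
\epf

\section{Open problems}

\begin{itemize}
\item Does Theorem \ref{ramond} hold for every irrational $t$? Transcendence is needed only for the specialization $\varepsilon\to0$ in Theorem \ref{kernel}.
\item Determine the sets $\Sigma_n$. In particular, which Ramond fields of the unitary minimal models are integrable?
\item Find the corresponding classification for the $N=2$ superconformal algebra.
\end{itemize}

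\end{document}
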